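\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorem1}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\w}{{\bf w}}
\newcommand{\mean}{{\bf m}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

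\title[Stable degenerations of hypersurface singularities]{Classification of stable degenerations of three-dimensional canonical hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kudryavtsev described by weights the purely log terminal blow-ups of three-dimensional exceptional canonical hypersurface singularities. We give such a description without the assumption of exceptionality. The K-semistable and the K-polystable degeneration of any three-dimensional canonical hypersurface singularity is a hypersurface, a complete intersection over a Du Val surface, or an explicit cyclic quotient of embedding dimension seven. All three cases occur.
\end{abstract}
\maketitle

\section*{\bf Introduction}
Let $(X,0)\subset(\CC^4,0)$ be a canonical singular point given by a polynomial $f$. If it is exceptional, the main theorem of \cite{K1,K2} provides coordinates and a weight $\w$ with the following property. Either the leading part $f_\w$ defines a canonical singularity, whose purely log terminal (plt) blow-up has the same exceptional log surface as that of $X$, or $f_\w=t^3+g_2^2(x,y,z)$ for an irreducible quadric $g_2$. Our aim is a theorem of this kind for every $X$.

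In general there are many plt blow-ups, and the stable degeneration theorem \cite{Bl,LX,LWX,Xu,XZ1,XZ2} makes the choice. It says that Li's normalized volume $A_X(v)^3\vol(v)$ \cite{Li} has a minimizer $v$, unique up to scaling, and that $X_0=\Spec\gr_v\OO_{X,0}$ is a K-semistable Fano cone. No other valuation gives a K-semistable cone. Moreover, $X_0$ degenerates to a unique K-polystable cone. For a singularity on a limit of K\"ahler--Einstein Fano manifolds the latter is the metric tangent cone. If $X$ is exceptional, $v$ is the valuation of its unique plt blow-up.

\begin{theorem1}
Let $(X,0)\subset(\CC^4,0)$ be any three-dimensional canonical hypersurface singularity, isolated or not, defined by a polynomial $f$. There are holomorphic coordinates $x,y,z,t$ such that, for the weight $\w=(v(x),v(y),v(z),v(t))$, exactly one of the following holds.
\begin{enumerate}
\item $X_0=\{f_\w=0\}\subset\CC^4$.
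\item $X_0=\{g(x,y,z)=F(x,y,z,t,u)=0\}\subset\CC^5$. Here $g$ is a quasihomogeneous equation of a Du Val singularity, and the fifth coordinate comes from a function $u=g+(\text{terms of higher weight})$.
\item $X$ has multiplicity three, $f_\w$ is proportional to $(xz-y^2)^2$, and
$$X_0\cong\{\zeta^2=\xi u^2+b_1(\xi,\eta)u+b_0(\xi,\eta)\}\subset
\CC^4_{\xi,\eta,\zeta,u}\big/\ZZ_n(-2,1,-1,0)$$
for an odd $n\ge5$.
\end{enumerate}
The embedding dimension $N$ of $X_0$ is $4$, $5$, $7$ respectively, and all three cases occur. After a small perturbation making the weights rational, the weighted blow-up of $\CC^N$ induces plt blow-ups of $X$ and of $X_0$ with the same pair $(E,\Diff_E(0))$.

The K-polystable degeneration of $X$ is also a cone of one of these three kinds.
\begin{proof}
The three cases are obtained in \ref{setup} and propositions \ref{descent}, \ref{last}. The statement on blow-ups is explained in \ref{conv}. For the existence see examples \ref{ex2} and \ref{ex3}.
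\end{proof}
\end{theorem1}

In particular, the plt blow-up of a weakly exceptional singularity is induced by a weighted blow-up of $\CC^4$ or $\CC^5$. For an exceptional singularity, case (2) reduces to $g=g_2$, $F=u^2+t^3+\cdots$, which is the origin of the family $t^3+g_2^2$ (corollary \ref{exc}). We do not reprove the tables of \cite{K1,K2} and do not consider strictly log canonical singularities. Case (3) is realized for every odd $n\ge11$; we do not decide the values $n=5,7,9$.

The closest earlier results are the following. Ishii and Prokhorov \cite{IP} found a weighted plt blow-up when $f$ is Newton non-degenerate. Boundedness of the types of exceptional canonical hypersurface singularities in any dimension follows from \cite{Bi}; see also \cite{HLM}. The upper bound for the normalized volume in terms of weights is due to Li and Liu \cite{Li,Liu2}. Minimizers were computed for special equations, for instance in \cite{CS,LX}. Re-embeddings as in case (2) are familiar from the replacement of a double conic in K-moduli of plane curves \cite{ADL}. Our way of adding a relation as a new coordinate follows MacLane's key polynomials \cite{Ma}.

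Section 1 derives the consequences of K-semistability that we need. Section 2 shows that if $X_0$ is not a hypersurface, then three coordinates satisfy a Du Val equation on it. Section 3 completes the classification and gives the examples.

\section{\bf Structure of the degeneration}

\subsection{Conventions}\label{conv}
Let $R$ be the completed local ring of $(X,0)$, let $G=\gr_vR$, and let $\bar h\in G$ be the initial form of $h\in R$. We allow formal coordinate changes, since truncation at a high order does not affect initial forms.

The K-polystable cone is the central fibre of an equivariant special test configuration of $X_0$ \cite{LWX}. So its ring is the graded ring of a valuation $h\mapsto v(h)+\varepsilon\nu(\bar h)$, where $\varepsilon$ is a positive infinitesimal. From now on $v$, $G$, $X_0$ refer to either of the two degenerations. The signs $\prec$ and $\preceq$ mean that $<$ and $\le$ hold at $\varepsilon=0$. In formulas containing volumes, or the numbers $\mean(\nu)$ and $T$ defined below, we put $\varepsilon=0$. For the first degeneration one can ignore $\varepsilon$. For a graded ring $B$ of dimension $k$, or its spectrum, put $\vol B=\lim k!\dim B_{\le\lambda}/\lambda^k$.

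We can {\it make the weights integral}: apply to all degrees an additive map to $\QQ$, close to the specialization $\varepsilon=0$ and preserving finitely many given inequalities, and then rescale. This replaces $v$ by a divisorial valuation with the same ring $G$ and the same initial forms of finitely many given elements (see the proof of \cite[Lemma 2.10]{LX}). This valuation is obtained by the weighted blow-up in lifts of generators of $G$. The pair $(E,\Diff_E(0))$ is the quotient of $X_0\setminus\{0\}$ by $\CC^*$. It is klt, so the blow-up is plt \cite{LX,LWX}.

For integral weights, $X_0$ is the prime divisor $s=0$ of the Rees algebra $\mathcal R_v=\bigoplus_j\{v\ge j\}s^{-j}$. If $\omega$ generates $\omega_X$ and $A=A_X(v)$, then $s^{-A}\omega$ restricts to a generator $\omega_0$ of $\omega_{X_0}$. Thus $X_0$ is Gorenstein and canonical. In general we put $A=\deg\omega_0$. For both degenerations the original grading is the unique minimizer on $X_0$, and $A^3\vol G$ is the minimal normalized volume of $X$.

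\begin{definition}
A {\it model} is a presentation $R=\CC[[x_1,\dots,x_N]]/(f_1,\dots,f_{N-3})$ with weights $0\prec w_i\le v(x_i)$, such that the leading parts of the $f_j$ form a regular sequence. We only use $N=4$, or $N=5$ with $\{f_1=0\}$ smooth. The leading parts define a cone $X_\w$. Its Poincar\'e residue form $\omega_\w$ has degree $a=\sum w_i-\sum\w(f_j)$. There is a graded homomorphism $\OO(X_\w)\to G$ sending $x_i$ to $\bar x_i$ if $w_i=v(x_i)$, and to $0$ otherwise. Its kernel defines the {\it centre} $Z\subset X_\w$.
\end{definition}

\begin{proposition}\label{basic}
$(1)$ One has $\vol G\le\vol X_\w$ and $A^3\vol G\le a^3\vol X_\w$. In particular $a\succ0$.

$(2)$ If $\OO(X_\w)\to G$ is injective in degrees $<\lambda$, it is surjective in degrees $\le\lambda$.
\begin{proof}
The ideal $\mathfrak a_k\subset R$ of elements of weight $\ge k$ lies in $\{v\ge k\}$. By inversion of adjunction \cite{EMY} its log canonical threshold is at most $a/k$. Now (1) follows from Liu's theorem \cite{Liu1} that the minimal normalized volume equals $\inf_{\mathfrak a}\operatorname{lct}(\mathfrak a)^3\operatorname{mult}(\mathfrak a)$. For (2), note that if the weight of $h$ is less than $v(h)$, then its leading part lies in the kernel.
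\end{proof}
\end{proposition}

For a rational form $\Omega$ of top degree and $\nu=c\ord_D$ put $A_\Omega(\nu)=c(1+\ord_D\Omega)$. This number is unchanged by finite field extensions. Let $\nu$ be a divisorial valuation of $\Frac G$, invariant under the torus of the grading. It need not have a centre on $X_0$. Take a homogeneous basis of $\bigoplus_{0<j\le\lambda}G_j$ compatible with the filtration by $\nu$. Let $\mean(\nu)$ be the limit, as $\lambda\to\infty$, of the mean of $\nu(b)/\deg b$ over this basis.

\begin{proposition}\label{stab}
$(1)$ $A_{\omega_0}(\nu)\ge A\,\mean(\nu)$.

$(2)$ If $\nu\ge0$ on $G$, then $\mean(\nu)\ge\nu(h)/(3\deg h)$ for homogeneous $h\in G_+$.

$(3)$ If $G$ has a nonzero derivation of degree $\prec0$, its embedding dimension is at most four.
\begin{proof}
The first two statements are standard (cf. \cite{LX,BJ}). For small $\delta>0$ the valuation $\deg+\delta\nu$ is centred at the vertex. Its log discrepancy is $A+\delta A_{\omega_0}(\nu)$ and its volume is $(1-3\delta\mean(\nu)+O(\delta^2))\vol G$. Minimality gives (1). Counting the multiples of the powers of $h$ gives (2).

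A derivation $D$ as in (3) is locally nilpotent, and $\exp D$ does not preserve the minimizer. By uniqueness it moves the vertex, so $Dh=1$ for some homogeneous $h$. Then $G=(\ker D)[h]$, and $\Spec\ker D$ is a Gorenstein canonical surface.
\end{proof}
\end{proposition}

\begin{proposition}\label{double}
Let $Z$ be a component of $X_\w$ of multiplicity one. Suppose that the union of the other components is the zero set of a nonconstant homogeneous function $h$. Then $G[1/h]=\OO(X_\w)[1/h]$, $A=a$, $\omega_0=\omega_\w$, and
$$\vol G\ge2\vol Z.$$
\begin{proof}
Make the weights integral. The ring $\OO(X_\w)[1/h]$ is a domain and injects into $G[1/h]$. If the weight of $c\in R$ is less than $v(c)$, multiplication by a power of a lift of $h$ decreases the difference. So the injection is onto. The two Rees families therefore agree at the generic point of $Z$, whence $A=a$ and $\omega_0=\omega_\w$. By adjunction this form has a pole along each component of $\dv h$ on the normalization of $Z$. The finitely many corresponding valuations $\nu$ have $A_{\omega_0}(\nu)\le0$, hence $\mean(\nu)\le0$ for the original grading.

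Write $G$ and the normalization of $\OO(Z)$ as the section rings of nef $\QQ$-divisors $L$ and $M$ on one smooth projective surface. Then $L=M+D$ with $D\ge0$. Let $H\sim_\QQ M$ be the divisor of $h$ divided by $\deg h$. Put
$$\lambda=M\cdot D/M^2,\qquad\kappa=L^2/M^2-1=\vol G/\vol Z-1.$$
Then $0\le\lambda\le\kappa$. Since $M\cdot D=\lambda M\cdot H$, some component $C$ of $H$ with $M\cdot C>0$ has coefficients $d_C$ in $D$ and $h_C$ in $H$ satisfying $d_C\le\lambda h_C$. Up to scaling, $C$ defines one of the above valuations $\nu$, with $\nu(h)=h_C\deg h$. We have
\begin{align*}
L^2(\mean(\nu)+d_C)&=\int_0^\infty\vol(L-\theta C)\,d\theta\\
&\ge d_C\int_0^1(L-\theta D)^2d\theta+h_C\int_0^1(M-\theta H)^2d\theta\\
&=\tfrac13d_C(L^2+L\cdot M+M^2)+\tfrac13h_CM^2 .
\end{align*}
Therefore
$$3(1+\kappa)\mean(\nu)\ge h_C-d_C(2\kappa-\lambda)\ge(1-\kappa^2)\,\nu(h)/\deg h .$$
Both outer terms depend continuously on the grading, and there are finitely many choices of $\nu$. So the inequality holds for the original grading and one of these $\nu$. Hence $\kappa\ge1$.
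\end{proof}
\end{proposition}

Let $B\subset G$ be a finitely generated graded subring of dimension two, and let $K$ be an algebraic closure of $\Frac B$. A component $\Phi$ of $\Spec G\otimes_BK$ is a smooth affine curve over $K$. We call it {\it the fibre}. It does not change when $B$ is enlarged by algebraic elements. Put $T=\vol G/\vol B$.

Recall the description of a valuation of $k(\tau)$, with $k$ algebraically closed, whose residue field is transcendental over that of $k$. It is a {\it Gauss valuation} $\sum c_j(\tau-c)^j\mapsto\min(\nu(c_j)+j\rho)$ with some centre $c\in k$ and radius $\rho$.

\begin{proposition}\label{fibre}
$(1)$ A homogeneous $h\in G$ has at most $T\deg h$ poles on the completion of $\Phi$.

$(2)$ If $\Phi\cong\AAA^1$, then $AT\ge3/2$.

$(3)$ Let $\Phi\cong\Gm$ and $\omega_0=\Omega\wedge d\tau/\tau$, where $\tau$ is the coordinate of $\Phi$ and $\Omega$ is a $2$-form of $K$. Let $\nu_0$ be the order along an invariant prime divisor of $X_0$ not dominating $\Spec B$. Then $\gamma=A_\Omega(\nu_0|_K)$ satisfies
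$$1\ge\gamma\ge A\big(\mean(\nu_0)-(1-\gamma)T\big).$$
\begin{proof}
(1) If $h$ has $k>0$ poles, then $G$ has rank at least $k$ over $B[h]$, and $\vol B[h]=\vol B/\deg h$.

(2) Let $\nu$ be the order at infinity. The form $\omega_0$ has no zeros or poles on $\Phi$, so $A_{\omega_0}(\nu)=-1$. By (1), $\nu+T\deg\ge0$ on $G$, and $\nu=0$ on $B$. The count in \ref{stab}(2) gives $\mean(\nu)\ge-\frac23T$. Apply \ref{stab}(1).

(3) Extend $\nu_0$ to a Gauss valuation of $K(\tau)$ with centre $c$ and radius $\rho$. Put $\ell=\rho-\nu_0(\tau)\ge0$. Then $1=A_{\omega_0}(\nu_0)=\gamma+\ell$. The Gauss valuation $\nu$ with centre $c$ and radius $\rho-\ell$ also has centre $0$. It is invariant, and $A_{\omega_0}(\nu)=\gamma$. We have $\nu(\tau)=\nu_0(\tau)$ and $\nu(\tau-c')\ge\nu_0(\tau-c')-\ell$ for $c'\in K$. Factoring into linear factors and using (1), we get $\nu\ge\nu_0-\ell T\deg$ on $G$. Apply \ref{stab}(1) to $\nu$.
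\end{proof}
\end{proposition}

\begin{proposition}\label{node}
Let $\dim Z=2$ and $B=\OO(Z)$. If $X_\w$ is smooth at the generic point of $Z$, then $\Phi\cong\AAA^1$. If it has two smooth transversal branches there and $\Phi\not\cong\AAA^1$, then $\Phi\cong\Gm$, $A=a$ and $\omega_0=\Omega\wedge d\tau/\tau$. Here $\Omega$ is a constant multiple of the residue of $\omega_\w$ along $Z$ on one branch.
\begin{proof}
Make the weights integral. Let $\mathcal R_\w\subset\mathcal R_v$ be the Rees algebra of the model. The order along $s=0$ in $\mathcal R_v$ extends $v$, has residue field $\Frac G$, and has centre $Z$ on $\mathcal R_\w$. Complete the two-dimensional local ring of $\mathcal R_\w$ at $Z$. Choose a coefficient field containing $y_i=x_is^{-w_i}$, $i=1,2$, where $x_1,x_2$ are independent on $Z$. After a finite extension $K'$ of this field, the ring becomes $K'[[s,\tau]]$, respectively $K'[[s,\tau,\tau']]/(\tau\tau'-s^k)$. Up to terms of arbitrarily large value, its elements are polynomials, respectively Laurent polynomials, in $\tau$ over $K'((s))$.

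Over the algebraic closure of $K'((s))$, the valuation $v$ is a Gauss valuation with some centre $c$ and radius $\rho$. Let $\tau_1$ be the residue of $(\tau-c)/s^\rho$. In the smooth case, and also if $\rho>v(\tau)$, we get $G\subset K[\tau_1]$. Then $\Phi$ is dominated by $\AAA^1$, so $\Phi\cong\AAA^1$.

Otherwise we may take $c=0$, and $G\subset K[\tau_1^{\pm1}]$. If $\Phi\not\cong\AAA^1$, it is $\Gm$ with a power of $\tau_1$ as coordinate. The generator $s^{-a}\omega$ of the relative canonical sheaf is a unit times $dy_1\wedge dy_2\wedge d\tau/\tau$. The derivation $\tau\partial_\tau$ does not decrease $v$ and induces $\tau_1\partial_{\tau_1}\ne0$ on residues. Thus $s^{-a}\omega$ has a nonzero restriction to $X_0$, and this restriction has the stated form.
\end{proof}
\end{proposition}

\section{\bf Investigation of degenerations which are not hypersurfaces}

\subsection{The coordinates}\label{setup}
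Lifts of minimal homogeneous generators of $G$ generate the maximal ideal of $R$. Four of them are coordinates $x_1,\dots,x_4$. Consider the model with $w_i=v(x_i)$, $w_1\le\dots\le w_4$. Put $\Sigma=\sum w_i$, $\Pi=\prod w_i$ and $d=\w(f)\prec\Sigma$. Let $P\subset\CC[x_1,\dots,x_4]$ be the ideal of $Z$. Its elements have no linear terms. Any two $\bar x_i$ are algebraically independent. Indeed, an irreducible relation would be $x_i^k=cx_j^l$ with coprime $k,l\ge2$, and normality of $G$ would give $\bar x_i\in G_+^2$.

If $P=(f_\w)$, we are in case (1) by \ref{basic}(2). {\it From now on $P\ne(f_\w)$.} Then the $\bar x_i$ do not generate $G$, so its embedding dimension is at least five.

Suppose that three of the coordinates, $x,y,z$, satisfy an irreducible relation $g\in P$. Denote the fourth by $t$ and put
$$S=\{g=0\}\subset\CC^3,\qquad A_S=w_x+w_y+w_z-\deg g .$$
If $S$ is Du Val, write $S=\CC^2_{\alpha,\beta}/\Gamma$ with homogeneous $\alpha,\beta$. Then $A_S=w_\alpha+w_\beta\le\max(w_x,w_y,w_z)$. The ratio $\deg g/A_S$ is the Coxeter number, so it is $2$ for $\AAA_1$ and at least $3$ otherwise. If $\Gamma$ is not cyclic, then $w_\alpha=w_\beta$ and there is no nonconstant semi-invariant of degree less than $A_S$. If $\Gamma=\ZZ_r$, we take $(x,y,z)=(\alpha^r,\alpha\beta,\beta^r)$.

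For a homogeneous $p\in G$ algebraic over $\OO(S)$, the surface $S_p=\Spec\OO(S)[p]$ is $\{\phi=0\}/\Gamma$, where $\phi(\alpha,\beta,p)$ is a reduced semi-invariant. We call $\phi$ {\it the equation of $p$}. The surface $S_p$ is Cohen--Macaulay, and $\vol S_p=\vol S\cdot\deg\phi/\deg p$. This exceeds $\vol S$ unless $p\in\OO(S)$.

The form $dx_1\wedge dx_2$ is regular on the smooth locus of $X_0$. So is $d\alpha\wedge d\beta$ when $S$ is Du Val, because it extends to a resolution of $S$. Dividing these forms by $\omega_0$ gives derivations. By \ref{stab}(3), $A\preceq b$ for $b=w_1+w_2$ and for $b=A_S$. In both cases $b\le\Sigma/2$.

We claim that $A\vol G\le b(\Sigma-b)/\Pi$. If $a\succeq b$, this follows from $\vol G\le d/\Pi$. If $a\preceq b$, the two inequalities of \ref{basic}(1) give $A\vol G\le a(\Sigma-a)/\Pi$, which suffices. Thus
\begin{gather}
A\vol G\le(w_1+w_2)(w_3+w_4)/\Pi,\tag{a}\label{a}\\
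A\vol G\le A_S\Big(\frac1{w_t}+\frac1{\deg g}\Big)\vol S\quad\text{if $S$ is Du Val}.\tag{b}\label{b}
\end{gather}

\begin{lemma}\label{isol}
Let $B$ be a two-dimensional graded domain generated in degrees $\le w$, with $\omega_B$ concentrated in positive degrees. If $B$ agrees with its normalization $B'$ in degrees $<w$, then $\Spec B$ is smooth outside the vertex.
\begin{proof}
Put $Q=B'/B$. By duality $H^1_\mm(Q)\subset H^2_\mm(B)$ vanishes in degrees $\ge0$. So $Q$ has no sections with degree in $[0,w)$ on the punctured spectrum. There its support is a disjoint union of orbits, and on each of them some generator is invertible. A nonzero section could thus be moved into $[0,w)$. Hence the support is empty.
\end{proof}
\end{lemma}

\begin{lemma}\label{duval}
Let $A_S>0$. Assume that $\{x,y,z\}=\{x_1,x_2,x_3\}$, or that $g$ has the least degree in $P$. Then $S$ is Du Val.
\begin{proof}
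A normal quasihomogeneous surface in $\CC^3$ with $A_S>0$ is Du Val. Suppose $S$ is not normal, and let $z$ be the heaviest of the three variables. By lemma \ref{isol}, the normalization contains some $h\notin\OO(S)$ with $\deg h<w_z$. It lies in $G$. By \ref{basic}(2) it is a polynomial in the four coordinates, which must involve $t$. This is impossible if $t=x_4$. In the second case, $h\,\partial_zg\in\OO(S)$, since the Jacobian ideal lies in the conductor. This is a relation of degree less than $\deg g$, a contradiction.
\end{proof}
\end{lemma}

\begin{lemma}\label{line}
Let $x_1,x_2,x_3$ satisfy an irreducible relation $g$, and let the fibre over $S$ be $\AAA^1$. Then $S$ is Du Val and $\bar x_4$ is transcendental over $\OO(S)$.
\begin{proof}
We have $\vol S=w_4\deg g/\Pi$. By \ref{fibre}(2) and \eqref{a},
$$\tfrac32w_4\deg g\preceq(w_1+w_2)(w_3+w_4)\le\tfrac43(w_1+w_2+w_3)w_4 .$$
So $A_S>0$ and $S$ is Du Val. By \eqref{b}, $A\vol G\le\frac32\vol S$. If $\bar x_4$ were algebraic, this would contradict \ref{fibre}(2) for $B=\OO(S)[\bar x_4]$.
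\end{proof}
\end{lemma}

\begin{theorem}\label{rel}
After a homogeneous coordinate change, $P$ contains an equation $g(x,y,z)$ of a Du Val surface $S$, of degree $e$, with $w_t\succ e-A_S$. The fibre over $S$ is not $\AAA^1$.
\begin{proof}
The second statement follows from the first, \eqref{b} and \ref{fibre}(2), since $e\ge2A_S$. Let $g\in P$ be a nonzero element of the least degree $e$.

{\it Step 1. The case $w_4>e$.} Here $g=g(x_1,x_2,x_3)$, and by lemma \ref{duval} it suffices to exclude $e\ge w_1+w_2+w_3$. Assume this inequality. Decrease the weight of $x_4$ to the first value $\lambda\le w_4$ at which $x_4$ occurs in the leading part $f_\lambda$ of $f$. Such $\lambda\succ0$ exists, since otherwise $a\le\lambda$ and $a^3\vol X_\w\to0$ as $\lambda\to0$. From $a\succ0$ we get $d<e+\lambda$. So $\partial_4f_\lambda$ has degree less than $e$.

If $\lambda=w_4$, then $\partial_4f_\lambda\notin P$. Hence $g\nmid f_\lambda$, the centre is a surface, and the model is generically smooth along it. If $\lambda<w_4$, the centre is $S\times\{0\}$. Were the model singular along it, we would have $g^2\mid f_\w$ and no term of $f_\lambda$ linear in $x_4$. Then $d\ge2e$ and $d\ge2\lambda$, which is impossible. In both cases the fibre is $\AAA^1$ by \ref{node}, and lemma \ref{line} gives a contradiction.

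{\it Step 2. If $w_4\le e$, then $2e\preceq d$.} This is clear if two prime factors of $f_\w$, counted with multiplicity, lie in $P$. So let $f'$ be the only such factor. If $\dim Z=3$, apply proposition \ref{double}. Let $\dim Z=2$ and $B=\OO(Z)$. By \ref{node} and \ref{line}, the hypersurface $X'=\{f'=0\}$ is singular along $Z$.

The local ring of $X'$ at $Z$ is not a discrete valuation ring. So every rational function $\theta$ on $X'$ with $\theta P\subset\OO(X')$ preserves the ideal of $Z$. Such $\theta$ is integral, hence has no terms of negative degree. These functions, multiplied by a generator of $\omega_{X'}$, map onto $\omega_B=\operatorname{Ext}^1(B,\omega_{X'})$. Since $\deg f'<\Sigma$, the module $\omega_B$ lives in positive degrees. By \ref{basic}(2), $B$ agrees with its normalization $B'\subset G$ in degrees $\le e$. By lemma \ref{isol}, $Z$ is smooth outside the vertex. Thus $Q=B'/B=H^1_\mm(B)$ has finite length and vanishes in degrees $\le e$.

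We show that $Q=0$. If $e<w_1+w_4$, then $g$ does not involve $x_4$. The polynomial $f'$ does, since $\{g=0\}$ is generically smooth along $Z$. From $\partial_4f'\in P$ we get $e<w_1+w_2+w_3$. So $S$ is Du Val, and $Z=S_{\bar x_4}$ is Cohen--Macaulay. If $e\ge w_1+w_4$, put $H=H^1_\mm(B/x_1B)$. The exact sequence
$$Q_{\lambda-w_1}\xrightarrow{x_1}Q_\lambda\to H_\lambda\to H^2_\mm(B)_{\lambda-w_1}$$
gives $H_\lambda=0$ for $w_1\le\lambda\le e$. This interval has length at least $w_4$, and the top local cohomology module $H$ satisfies $H=\mm H$. So $H_\lambda=0$ for all $\lambda\ge w_1$. Then $Q=x_1Q$, and $Q=0$.

Thus $P$ has a free resolution $0\to F_1\to F_0\to P\to0$. The complex
$$0\to\Lambda^2F_1\to F_1\otimes F_0\to S^2F_0\to S^2P\to0$$
is exact outside the origin, hence everywhere by the acyclicity lemma. So $S^2P$ has depth at least two. It agrees with the symbolic square $P^{(2)}$ outside the origin, and therefore $P^{(2)}=P^2$. As $f'\in P^{(2)}$, we get $d\ge2e$.

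{\it Step 3.} Let $w_4\le e$, so that $2e\prec\Sigma$. If $g$ involves $x_4$, then $e\ge w_1+w_4$, and hence $e<w_2+w_3$. Therefore $g=x_1^jx_4+cx_1^ix_3+b(x_1,x_2)$ with $i\ge j$. Replacing $x_4$ by $x_4+cx_1^{i-j}x_3$ removes $x_3$. So $g$ involves only three variables. The inequality $2e\prec\Sigma$ means $w_t\succ e-A_S$. Since $w_t\le e$, we get $A_S>0$, and lemma \ref{duval} applies.
\end{proof}
\end{theorem}

\section{\bf Classification of degenerations}

Fix $S$, $g$, $e$ as in theorem \ref{rel}, and let $\Phi\not\cong\AAA^1$ be the fibre. Let $\widetilde B\subset G$ be the ring of elements algebraic over $\OO(S)$. Let $\mu$ be the least degree in which $\widetilde B\ne\OO(S)$, if there is one.

\begin{definition}
A {\it Du Val model} is a model $R=\CC[[x,y,z,p,q]]/(\hat g,\hat F)$ with the following properties. The variables $x,y,z$ have the fixed weights and initial forms, the leading part of $\hat g$ is $g$, and
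$$w_p,\,w_q>e-A_S\ge A_S .$$
Since $\{\hat g=0\}$ is smooth, $\hat g$ has a linear term $p$ or $q$, of weight greater than $e$. The model is {\it exact} if $w_p=v(p)$, $w_q=v(q)$, and neither of $\bar p,\bar q$ lies in the $\OO(S)$-module generated by $1$ and the other.
\end{definition}

We regard the leading part $F$ of $\hat F$ as a $\Gamma$-invariant polynomial in $\alpha,\beta,p,q$. The components of $X_\w\subset S\times\CC^2$ are given by its semi-invariant factors. We have
\begin{equation}
\deg F=w_p+w_q+A_S-a\prec w_p+w_q+A_S .\tag{c}\label{c}
\end{equation}

\begin{lemma}\label{lin}
Let $\phi'$ be a homogeneous semi-invariant involving both $p$ and $q$, with $2\deg\phi'<w_p+w_q+A_S$. Then $\phi'=c_1p+c_2q+c_0$ with $c_i\in\CC[\alpha,\beta]$. Either one of $c_1,c_2$ is constant, or both are monomials in the same variable. So after a substitution $p\mapsto p+cq$ or $q\mapsto q+cp$, with $c\in\OO(S)$, it involves only one of $p,q$.
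\begin{proof}
Multiply a monomial of $\phi'$ divisible by $p$ by one divisible by $q$. The product is $pq$ times a monomial of degree less than $w_\alpha+w_\beta$. The latter is not divisible by $p$, $q$ or $\alpha\beta$.
\end{proof}
\end{lemma}

\begin{lemma}\label{form}
Let $\bar p\in\widetilde B\setminus\OO(S)$ have degree $w_p>e-A_S$ and equation $\phi$, with $\deg\phi<\mu+A_S$. Then $\Gamma=\ZZ_r$, and after a homogeneous coordinate change
$$\phi=\alpha p-\beta^n,\qquad n=rm-1,\quad m\ge2 .$$
Moreover $\bar p/\bar z\notin G$, and $e<(n+1)w_\beta$, $w_\alpha<(n-r)w_\beta$, $w_p>2w_\beta$.
\begin{proof}
Since $\deg\phi<w_p+A_S<2w_p$, the polynomial $\phi$ is linear in $p$. The coefficient of $p$ is a nonconstant semi-invariant of degree less than $A_S$. So $\Gamma$ is cyclic, and we may assume that this coefficient is $\alpha^i$, with $(i-1)w_\alpha<w_\beta$. The constant term contains some $\beta^n$. Its other monomials are divisible by $\alpha^i$, and we absorb them in $p$. Thus $\bar p=\beta^n/\alpha^i$.

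By normality, $G$ contains every invariant Laurent monomial whose exponent lies in the cone spanned by $(1,0)$ and $(-i,n)$. It does not contain $\bar z/\bar y=\beta^{r-1}/\alpha$, because $\bar y,\bar z$ are minimal generators. Hence $n>i(r-1)$. If $i\ge2$, then $G$ contains $\beta^{n+1-r}/\alpha^{i-1}$, of degree at most $\deg\phi-A_S<\mu$. This is impossible. So $i=1$, $n\equiv-1\bmod r$ and $m\ge2$. The same degree argument excludes $\bar p/\bar z$.

Finally, $w_p>e-A_S$ means $r(w_\alpha+w_\beta)<(n+1)w_\beta$. So $w_\alpha<(m-1)w_\beta\le(n-r)w_\beta$, and $w_p>rw_\beta$.
\end{proof}
\end{lemma}

Call the variable $p$ of a Du Val model {\it admissible} if $w_p=v(p)$, $\bar p\in\widetilde B\setminus\OO(S)$, and either $w_p=\mu$ or $2\deg\phi<w_p+\mu+A_S$. For admissible $p$, lemma \ref{form} applies as soon as $\deg\phi<w_p+A_S$.

\begin{proposition}\label{descent}
Either case $(2)$ of the main theorem holds, or there is a Du Val model in which $p$ is admissible, no multiple component of $X_\w$ contains $Z$, and
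\begin{equation}
w_q\ge w_p\qquad\text{or}\qquad2\deg\phi<w_p+w_q+A_S .\tag{d}\label{d}
\end{equation}
\begin{proof}
{\it Step 1. An exact model exists.} Start with $u=g(x,y,z)\in R$. As long as $\bar u$ is a polynomial in $\bar x,\bar y,\bar z,\bar t$, subtract this polynomial. If we reached $0$, even in the limit, then $f_\w$ would be proportional to $g$. Since $P\ne(f_\w)$, proposition \ref{node} would give $\Phi\cong\AAA^1$. So the process stops. Take $t,u$ as $p,q$, and the equation defining $u$ as $\hat g$. To get $\hat F$, subtract multiples of $\hat g$ from $f$ until the leading part is not divisible by $g$. This model is exact, by the choice of $u$ and because $\bar t$ is a minimal generator.

{\it Step 2.} Take any exact model. If $X_\w=Z$, then $G=\OO(X_\w)$. Solving $\hat g=0$ for a variable occurring in it linearly, we get case (2). Let $X_\w\ne Z$.

Suppose $\dim Z=3$. Its equation $\phi'$ has $2\deg\phi'\preceq\deg F$. This is trivial for a multiple component and follows from proposition \ref{double} otherwise. By \eqref{c} and lemma \ref{lin} we may assume that $\phi'$ involves only $p$; the substitution preserves exactness. Then $\phi'=\phi$, the element $\bar q$ is transcendental, and $w_p=\mu$ by \ref{basic}(2).

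Suppose $\dim Z=2$. Then $\mu=\min(w_p,w_q)$. If no multiple component contains $Z$, we are done by taking $w_p\le w_q$. Otherwise we may assume, as before, that such a component is $\{\phi=0\}$. Then $p$ is admissible by \eqref{c}.

So it remains to treat an exact model with $p$ admissible and $\phi^2\mid F$. Here $F$ does not involve $q$, since $\deg F<2w_p+w_q$. Denote it by $F^0$.

{\it Step 3. Lowering the weight of $q$.} Consider Du Val models with the same $\bar p$ and $w_p$, and with $F|_{q=0}=F^0$. If $F$ does not involve $q$, decrease $w_q$ to the first value $\lambda$ at which the leading part of $\hat g$ or $\hat F$ changes. We have $\lambda>e-A_S$. Indeed, if $\hat g$ has the linear term $q$, then $\lambda\ge e$. Otherwise $w_p>e$, and \eqref{c} with $\deg F\ge2w_p$ prevents $w_q$ from reaching $w_p-A_S$. Hence the new leading part of $\hat g$ is $g+cq$, where $c\in\CC[x,y,z]$ is zero or has degree less than $A_S$.

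Suppose that $c$ is a nonzero constant. Then $\lambda=e$. Eliminating $q$ gives a model in $\CC^4_{x,y,z,p}$ with centre $S_p$ and leading equation congruent to $F^0$ modulo $g$. So $\deg F^0<e+A_S+w_p<2(w_p+A_S)$, and lemma \ref{form} applies. Write $F^0=\phi^2\psi$. Then $\alpha^2\psi$ is invariant, and
$$\deg\psi<e-(n-1)w_\beta\le\min(2w_\beta,rw_\alpha).$$
The only possible monomials of $\psi$ are $\alpha^{r-2}$ and $\alpha^{r-1}\beta$. The second would give both $w_\alpha<w_\beta$ and $w_\beta<w_\alpha$. So the leading equation contains $xp^2$. The model is then generically smooth along the $p$-axis, which lies in $S_p$. By \ref{node}, $\Phi\cong\AAA^1$, a contradiction.

If $c$ is nonconstant, then $\Gamma$ is cyclic and we may assume $c=x^k$. Replacing $z$ by $z+x^{k-1}q$ restores the leading part $g$ and does not change $\bar z$. So in every case we get a Du Val model of the kind considered, with $w_q=\lambda<v(q)$. The possible values of $\lambda$ form a finite set, because a monomial involving $q$ must have degree $e$ or $\deg F^0$. Choose such a model with the least $\lambda$. Then $F$ involves $q$, also after any substitution $p\mapsto p+cq$. The centre is $S_p\times\{0\}$, and \eqref{d} holds.

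{\it Step 4.} Suppose that a multiple component $\{\phi'=0\}$ of this model contains the centre. Then $\phi'|_{q=0}$ is a nonzero multiple of $\phi$. Also $\phi'$ involves $q$, because $F$ does and $\deg F<2w_p+w_q$. By lemma \ref{lin}, $\deg\phi\le\deg\phi'<w_p+A_S$. So lemma \ref{form} applies, and $\phi'=c\phi+c_2q$. If $c\alpha$ divided $c_2$, a substitution in $p$ would remove $q$ from $\phi'$, and hence from $F$. Since $\alpha\nmid\phi'$, lemma \ref{lin} leaves only the case of constant $c_2$.

Take a lift of $\phi'$ as the new $q$. Then $q^2\mid F$ and $v(q)>w_q>w_p$. As long as $\bar q\in\OO(S_p)$, subtract from $q$ the corresponding polynomial. This stops at a nonzero element, since otherwise $q$ would vanish on the scheme $X_\w$. Now raise $w_q$ to $v(q)$ and adjust $\hat F$ as in step 1. We get an exact model with $\deg F>\deg F^0$, and return to step 2.

Such a return requires $2\lambda\le\deg F^0$. By \eqref{c} this gives $\deg F^0<2(w_p+A_S)<2\mu+4A_S$. For exact models $\deg F$ is a degree of $G$, and only finitely many of these lie below this bound. So the process ends.
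\end{proof}
\end{proposition}

\begin{proposition}\label{quad}
In the second alternative of proposition \ref{descent} one has $g=xz-y^2$, $\phi=\alpha p-\beta^n$ and, after a coordinate change, $F=q^2-\phi^2$. Moreover $\Phi\cong\Gm$, $A=w_\beta$, and $\Omega$ is proportional to $d\alpha\wedge d\beta/\alpha$.
\begin{proof}
Suppose $3w_q\le\deg F$. Then $2w_q<w_p+A_S$, so $w_q<w_p$, and \eqref{d} gives $\deg\phi<\frac34(w_p+A_S)$. By lemma \ref{form} this means $n<3$, which is false. So $F=F_2q^2+F_1q+F_0$.

We claim that $F_1^2-4F_0F_2=\phi^2\psi$ with $\psi\ne0$. If $\dim Z=2$, then $X_\w$ is singular along $Z$ by \ref{node}. This gives the divisibility, and $\psi\ne0$ because no multiple component contains $Z$. If $\dim Z=3$, then $F=\phi\psi'$. By \ref{double}, $\Phi$ is the $q$-line without the zeros of $\psi'$. So $\psi'$ involves $q$, and does so linearly by \eqref{c}. Then $F_2=0$ and $\phi\mid F_1\ne0$.

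It follows that $\deg\phi\le\deg F-w_q<w_p+A_S$, so lemma \ref{form} applies. We get $\deg\psi=2(w_\beta-a)<w_p$ and $\deg F_2<w_p$. Hence $\psi,F_2\in\CC[\alpha,\beta]$. Over $K$ the curve $F(p,q)=0$ has a node on $\phi=0$, with Hessian $-\alpha^2\psi$. By \ref{node} if $\dim Z=2$, and by \ref{double} if $\dim Z=3$, we obtain, up to a constant in $\Omega$,
$$\Phi\cong\Gm,\qquad A=w_\beta-\tfrac12\deg\psi,\qquad\Omega=\frac{d\alpha\wedge d\beta}{\alpha\sqrt\psi}.$$

Normalize $w_\beta=1$ and put $\sigma=w_\alpha$. By \eqref{d}, $w_q\ge w_p$ or $w_q>n-1$; in both cases $w_q>2$. So for $B=\OO(S_p)$ we have
$$T\le\frac{\deg F}{w_q\deg\phi}\le\frac{n+1+w_q}{nw_q}\le1 .$$
Let $\nu_0$ be the order along a polar divisor of $\bar p/\bar z$ on $X_0$. Put $\nu_\alpha=\nu_0(\alpha)$ and $\nu_\beta=\nu_0(\beta)$. Then
$$n\nu_\beta\ge\nu_\alpha\ge(n-r)\nu_\beta+1,$$
so $\nu_\beta\ge1/r$ and $\nu_\alpha\ge n/r$. Since $\nu_\alpha/\nu_\beta>\sigma$, the restriction of $\nu_0$ to $S$ is monomial in $\alpha,\beta$. Let $\alpha^j\beta^l$ be the monomial of $\psi$ of least value. Then $l\le1$ and $j+2\equiv l\bmod r$. In the notation of \ref{fibre}(3),
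$$A=1-\tfrac12(j\sigma+l),\qquad\gamma=\nu_\beta-\tfrac12(j\nu_\alpha+l\nu_\beta).$$

Suppose $j\ge1$. If $r=2$, then $j=l=1$ or $j\ge2$, so $A\le1-\sigma$ and $\gamma\le-\frac12$. If $r\ge3$, then $n-r\ge2$, so $A\le1-\sigma/2$ and again $\gamma\le-\frac12$. By \ref{stab}(2), $\mean(\nu_0)\ge\nu_\alpha/(3\sigma)$. Using $T\le1$ in \ref{fibre}(3), we get
$$1\ge|\gamma|\Big(\frac1A-1\Big)+\frac{\nu_\alpha}{3\sigma},\qquad\text{hence}\qquad\frac32\ge\frac1{2A}+\frac n{3r\sigma}.$$
For $r=2$ the last expression is at least $\frac1{2(1-\sigma)}+\frac1{2\sigma}\ge2$. For $r\ge3$ it is at least $\frac1{2-\sigma}+\frac5{9\sigma}\ge\frac12(1+\frac{\sqrt5}3)^2>\frac32$. Both are contradictions. So $j=0$, which forces $r=2$, $l=0$, and $\psi$ is constant.

Finally, $\deg F_2=n-w_q\le\max(\sigma,1)$. If the even polynomial $F_2$ is not a nonzero constant, it is therefore divisible by $\alpha$ or by $\beta$. Modulo this variable $F_1$ is a nonzero multiple of $\phi$. But $F_1$ is even and $\phi$ is odd. So $F_2$ is a nonzero constant, and we complete the square.
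\end{proof}
\end{proposition}

\begin{proposition}\label{last}
In the situation of proposition \ref{quad}, case $(3)$ of the main theorem holds.
\begin{proof}
Here $n=2m-1$ and $Z=S_p\times\{0\}$. The surface $S_p$ is $\CC^2_{\xi,\eta}/\ZZ_n(-2,1)$, with
$$x=\xi^n,\quad y=\xi^m\eta,\quad z=\xi\eta^2,\quad p=\eta^n .$$
The form $\Omega$ is proportional to $d\xi\wedge d\eta/\sqrt\xi$.

{\it Step 1. $\widetilde B=\OO(S_p)$.} Make the weights integral and put $k=\CC[p^{\pm1}]$. On $X_\w\cap\{p\ne0\}$ we can eliminate $x$, and the remaining equation is $(yp-z^m)^2=zq^2$. The quotient by its Jacobian ideal over $k$ is $k[z]\oplus kq$. So the $s$-adic completion of the Rees family $\mathcal R_\w$ along this open set can be written as
$$Y^2=WQ^2+2cQ+b(W),\qquad c\in sk[[s]],\quad b\in sk[W][[s]],$$
where $Y,W,Q$ lift $yp-z^m,z,q$. Extend $v$ as in \ref{node}. We have
$$(WQ+c)^2-WY^2=c^2-Wb .$$
The minimal generator $\bar z$ of the normal ring $G$ is not a square in $\Frac G$. So $\rho=\min(v(WQ+c),v(Y))$ satisfies $2\rho=v(c^2-Wb)=\min(2v(c),v(b))$. In particular $v(Q)\ge\rho$. Also $\rho<\infty$, since otherwise $G\subset k[z]$.

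Substitute $Y=s^\rho Y_1$ and $Q=s^\rho Q_1$. The new special fibre is $Y_1^2=zQ_1^2+2\bar cQ_1+\bar b$, a smooth conic over $\Frac k[z]$. If $v$ were centred at a closed point of this conic, the proof of \ref{node} would give $\Phi\cong\AAA^1$. So the ring of this fibre injects into $G[1/p]$, and equals it by the argument of \ref{basic}(2). Hence $\widetilde B\subset k[z]=\OO(S_p)[1/p]$.

Now take a polar divisor of $\bar x/\bar y$ on $X_0$. For it $\nu_\beta\ge\nu_\alpha+1$, while \ref{fibre}(3) gives $1\ge\gamma\ge\nu_\beta$. So $\nu_\alpha=0$, and this divisor dominates the curve $\{p=0\}\subset S_p$. Elements of $\widetilde B$ therefore have no pole along this curve, which proves the claim.

{\it Step 2. The equation of $X_0$.} As in step 4 of \ref{descent}, subtract terms of higher weight from $q$ to get $u$ with $\bar u\notin\OO(S_p)$. By step 1, $\bar u$ is transcendental. Give $u$ the weight $v(u)>w_q$. The leading equation becomes $\phi^2$, so $\vol G\le2\vol\OO(S_p)[u]$, that is, $T\le2/v(u)$. The two points at infinity of the conic are conjugate, so $\bar u$ has a pole at both. Hence these poles are simple, $G$ has rank two over $\OO(S_p)[u]$, and the volume inequality is an equality.

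The integral closure of $\OO(S_p)[u]$ in $G$ thus has the same fraction field and the same volume as $G$. Write the two rings as section rings of nef divisors $M$ and $L=M+D$, as in \ref{double}. Then $L\cdot D=M\cdot D=0$, so $D=0$ by the Hodge index theorem. Therefore $X_0\to S_p\times\CC$ is a finite double cover.

Its normalized pull-back to $\CC^3_{\xi,\eta,u}$ is $\zeta^2=b_2u^2+b_1u+b_0$, with $\omega_0$ proportional to $d\xi\wedge d\eta\wedge du/\zeta$. Comparing the residue at $u=\infty$ with $\Omega$ gives $b_2=\xi$ up to a constant. Invariance of $\omega_0$ shows that $\zeta$ has weight $-1$ under $\ZZ_n$. The invariants are generated by $x,y,z,p,u,\zeta\eta,\zeta\xi^{m-1}$. These seven are minimal generators, because products of the last two have larger degree than the first five.

{\it Step 3. The equation of $X$.} Return to the original grading, with $A=w_\beta=1$. For a divisor over $\{\xi=0\}$ we have $\gamma=\nu_\beta\in\{\frac12,1\}$ and $\nu_\alpha=n\gamma$. Since $T\le2/n$, propositions \ref{stab}(2) and \ref{fibre}(3) give $n/(3\sigma)\preceq1+2/n$. So
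$$\sigma\succeq\frac{n^2}{3n+6}>\frac{n-2}3 .$$
This implies $w_p=n-\sigma<2+2\sigma=e$. Hence the linear term of $\hat g$ is $q$, and $n=w_q>2+2\sigma$. This excludes $n=3$. Now $x,y,z,t=p$ are coordinates, and $q$ is a multiple of $g$ plus terms of higher weight. Substituting in $\hat F$ and using $w_q>e$, we find that $f_\w$ is proportional to $g^2$. All four weights are less than $e$, so $f$ has no quadratic terms. As $X$ is canonical, its multiplicity is three.
\end{proof}
\end{proposition}

In the examples we use two facts from \cite{XZ1}: the minimizer is invariant under automorphisms, and it descends to quotients by finite groups acting freely in codimension one. By \cite[Theorems 1.1 and 1.3]{LX}, a valuation of $X$ is the minimizer if its graded ring is a klt cone on which the grading is the minimizer.

\begin{example}\label{ex2}
Let $f=t(xz-y^r)-y^k$ with $k>2r\ge4$. Put $u=xz-y^r$ and give $x,y,z,t,u$ the weights $r,2,r,k,k$. The leading equations are $xz=y^r$ and $tu=y^k$. They define the quotient of the toric cone $tu=(\alpha\beta)^k$ by $\ZZ_r$. By symmetry, the minimizer of this toric cone has $w_\alpha=w_\beta$ and $w_t=w_u$. So $X$ is canonical and is in case (2).
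\end{example}

\begin{example}\label{ex3}
Let $n=2m-1\ge11$ and
$$f=(xz-y^2)^2-(xt^2-2yz^{m-1}t+z^n)-zt^3 .$$
We show that $X_0$ is $V=\{\zeta^2=\xi u^2-\xi^2\eta^{3n+2}\}/\ZZ_n$. Putting $\xi=\xi_1^2$ and $\zeta=\xi_1\zeta_1$ presents $V$ as a quotient, \'etale in codimension one, of the toric cone $u^2-\zeta_1^2=\xi_1^2\eta^{3n+2}$. The minimizer gives $\xi_1,\eta,\zeta_1,u$ weights $1,\rho,k,k$, with $2k=2+(3n+2)\rho$. Minimizing $2(1+\rho)^3/(\rho k)$ gives $\rho=2-3/(k+1)$. It follows that $\rho>2-6/(n+2)$ and $(n-6)\rho>6$. With $\delta=n(1+\rho)$ and $e=2n+2+2\rho$, these inequalities say that $\delta<k<2\delta-e$. In particular $e<\delta$.

Define $u,g',g''$ by the first row below and put $c=u^2-zt^3$. On $X$ we have
\begin{gather*}
xz-y^2=u,\qquad xt-yz^{m-1}=g',\qquad yt-z^m=g'',\\
zg'-yg''=ut,\qquad yg'-xg''=uz^{m-1},\qquad tg'-z^{m-1}g''=c,\\
xc-g'^2=uz^{n-1},\qquad yc-g'g''=utz^{m-1},\qquad zc-g''^2=ut^2 .
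\end{gather*}
Give $x,y,z,t,u,g',g''$ the weights of $\xi^n,\xi^m\eta,\xi\eta^2,\eta^n,u,\zeta\xi^{m-1},\zeta\eta$. By the above inequalities, each right side has larger weight than its left side. The left sides generate the ideal of $V$: the first row defines $S_p$, the second presents its canonical module, and the third gives the multiplication. So the domain $\OO(V)$ maps onto the three-dimensional graded ring of this filtration, and the map is an isomorphism.

Thus $X$ is canonical and is in case (3). Adding general terms of high order to $f$ gives isolated singularities with the same $X_0$.
\end{example}

\begin{corollary}\label{exc}
If $X$ is weakly exceptional, then $v$ is given by its unique plt blow-up, and case $(3)$ does not occur. If $X$ is exceptional and in case $(2)$, then $g=xz-y^2$, and $F$ contains the monomials $u^2$ and $t^3$.
\begin{proof}
If the weights were not proportional to rational ones, their perturbations would give different plt blow-ups. In case (3) the divisor $\frac1n\dv x$ on $X_0$ has a coefficient $\ge1$, and its degree is $2\sigma/n<1=A$. By the criterion \cite[2.1]{K0}, $X$ is not weakly exceptional.

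Let $X$ be exceptional. Then so is $(E,\Diff_E(0))$ \cite[4.9]{Pr}. This means that $(X_0,\frac A{\deg h}\dv h)$ is klt outside the vertex for all homogeneous $h\in G_+$. If $\Phi\cong\Gm$, the order $\nu$ at a puncture has $A_{\omega_0}(\nu)=\nu(x)=0$. Adding the least multiple of $\deg$ that makes $\nu$ nonnegative, we get a contradiction for $h=x$. So $\Phi$ is neither $\AAA^1$ nor $\Gm$.

By \eqref{c}, no monomial of $F$ is divisible by $t^2u$ or $tu^2$. Hence the degrees $i,j$ of $F$ in $t,u$ are at least $2$, and not both $2$. We have $(1-\frac1i-\frac1j)\deg F<A_S$ and $\deg F>je$. So $(i,j)=(3,2)$ and $e<3A_S$, that is, $S$ is of type $\AAA_1$. Since $X_0$ is canonical, $F$ has a quadratic term, and by degree this is $u^2$. Complete the square in $u$.

The coefficient $c$ of $t^3$ satisfies $0<A=A_S-\frac16\deg F-\frac13\deg c$. So $\deg c<A_S$, and we may assume $c=\alpha^{2k}$. Suppose $k\ge1$, so that $\sigma=w_\alpha<w_\beta=1$. A monomial $\alpha^{j}\beta^lt^{i}$ of $F$ with $i\le2$ has $j\sigma+l<6-2i+2\sigma$ and $j\equiv l\bmod2$. Hence $l+2i\le6$. Give $\alpha,\beta,t,u$ the weights $(0,-1,-2,-3)$ plus the least multiple of the grading that makes them nonnegative. This valuation has log discrepancy zero for $(\CC^4,\dv F+\frac A\sigma\dv\alpha)$, and its centre is not the origin. Either $A\ge\sigma$, or the centre lies in $\{F=0\}$. By inversion of adjunction, both contradict exceptionality for $h=x$. So $k=0$.
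\end{proof}
\end{corollary}

The classification is summarized in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|c|c|c|c|}
\hline
Case & $X_0$ & $N$ & Example\\
\hline
1 & $f_\w=0$ & 4 & $x^2+y^2+z^2+t^2$\\
\hline
2 & $g(x,y,z)=F=0$, $g$ Du Val & 5 & \ref{ex2}\\
\hline
3 & $\{\zeta^2=\xi u^2+b_1u+b_0\}/\ZZ_n(-2,1,-1,0)$ & 7 & \ref{ex3}\\
\hline
\end{tabular}
\end{center}

\end{document}
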